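# Credible Threats for Omega-Regular Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equilibria of games on graphs are sustained by threats. Under perfect information, subgame perfection expresses that the threats are credible, and it is decidable for ω-regular objectives. Under imperfect information the standard notion is the sequential equilibrium of Kreps and Wilson.

We prove that sequential equilibria are undecidable in settings where Nash equilibria can be synthesized. One cannot even check whether a given memoryless doomsday equilibrium is sequential, in a deterministic two-player reachability game where one player sees everything and every move is disclosed after a bounded delay. With three hierarchically informed players, no nontrivial approximation is decidable.

We then identify decidable forms of credibility. For two players, the existence of a pure equilibrium becomes EXPTIME-complete if rationality is not required after a player's own mistakes. Doomsday equilibria with credible threats are EXPTIME-complete for any number of players and arbitrary observations.

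## 1 Introduction

Multi-player games on graphs model protocols whose participants have their own objectives and private data. Synthesis for such games inherits the undecidability of distributed synthesis [15], so much work has gone into finding decidable cases. Pure Nash equilibria are undecidable for three players but decidable for two [9, 10]. They are also decidable under hierarchical information [1] and under public signals [5]. Chatterjee, Doyen, Filiot and Raskin [8] changed the solution concept instead. In their *doomsday equilibria* everybody wins, and each player can ensure alone that if he loses then everybody does. These are decidable for any number of players and any observations.

These notions do not ask whether a player would want to carry out his threat. Under perfect information this is the purpose of subgame perfection, which is well understood for ω-regular games [19, 7]. Under imperfect information, a threat must be optimal for some belief about what has happened, and the beliefs must fit together. This is the *sequential equilibrium* of Kreps and Wilson [13]. For finite game trees it is semi-algebraic, hence decidable [3], although checking a given profile is NP-hard [11]. For infinite games on graphs, admissibility has been studied [6], but to our knowledge the decidability of sequential equilibria has not been determined.

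*Example 1.* Alice has started to transfer a house to Bob. Bob may pay her directly, and then both win. He may also leave the money at one of two banks without saying which. In that case Alice can cancel the sale, and both lose. Or she can complete the sale at one bank: both win if the money is there, and otherwise only Bob does.

The profile "Bob pays, Alice would cancel" is a doomsday equilibrium, and cancelling is Alice's only safe retaliation. But the threat is empty. Whatever she believes, one of the banks lets her win with probability at least 1/2. □

We determine when such empty threats can be ruled out algorithmically. The results are collected in Table 1.

1. *(Undecidability.)* Sequential equilibria can be neither synthesized nor verified, already for two players of whom one is perfectly informed. For three players with hierarchical information, one cannot distinguish a sequential equilibrium from a game that has no pure ε-sequential equilibrium for any ε < 1.
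2. *(Decidability.)* For parity objectives, three existence problems are EXPTIME-complete:
   - doomsday equilibria with credible strategies, for any number of players;
   - the *weak* sequential equilibria of Reny [17], for two players;
   - sequential equilibria with deterministic beliefs, for two players of whom one is perfectly informed.

| equilibrium | two players, one perfectly informed | two players | n players, hierarchical | n players |
|---|---|---|---|---|
| Nash (known) | decidable | decidable | decidable | undecidable |
| sequential | undecidable | undecidable | undecidable | undecidable |
| sequential, deterministic beliefs | EXPTIME-C | undecidable | undecidable | undecidable |
| weak sequential | EXPTIME-C | EXPTIME-C | undecidable | undecidable |
| credible doomsday | EXPTIME-C | EXPTIME-C | EXPTIME-C | EXPTIME-C |

**Table 1.** Existence of a pure equilibrium with prescribed winners.

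The main undecidability results do not come from information forks or chance moves, since the arenas have neither. They come from the beliefs. The relative likelihoods of the mistakes a player *could* make behave like registers, and the rationality of another player forces arithmetic relations between them. The description of consistent beliefs by relative likelihoods and plausibility ranks is known for finite games [13, 12, 18, 4], and we use it throughout.

## 2 Sequential Equilibria for Imperfect Information Games

In this section we fix the model and the equilibrium notions.

**Game arena.** We use the arenas of [8], without a fixed order of play and with state-dependent actions. An arena has:

- a finite set $S$ of states, partitioned into $S_1,\dots,S_n$, and an initial state;
- a finite set $\Sigma$ of actions and a partial transition function $\Delta:S\times\Sigma\to S$, with at least one available action in each state;
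- for each Player $i$, a partition $O_i$ of $S$ into observations.

States in one observation have the same owner. States of $S_i$ in one observation of $O_i$ have the same available actions.

A *history* $h=s_0\sigma_0\dots s_t$ is a finite path from the initial state, and a *play* is an infinite one. The *view* of Player $i$ consists of the observations of the states and of his own actions. An *information set* of Player $i$ is the set of all histories with a given view at which he has to choose among at least two actions.

A player is *perfectly informed* if his view determines the history. Information is *hierarchical* if, for any two players, the view of one determines that of the other. The arena has *delay* $d$ if every view determines the history except for its last $d$ moves.

**Strategies and objectives.** A strategy of Player $i$ maps his views to available actions. Strategies are pure unless stated otherwise. A history or play *follows* a strategy if that player always takes the prescribed action, and any other action is a *deviation*. A profile $\Lambda$ determines a play $\mathsf{out}(h,\Lambda)$ from each history $h$. Its *outcome* is the play from the initial state.

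Player $i$ has a parity objective $\varphi_i$, which is prefix-independent. Reaching a given set of sinks is a special case. A profile is a *Nash equilibrium* if no loser can win by changing his own strategy. It is a *doomsday equilibrium* (DE) if all players win and, for each $i$, every play that follows $\Lambda_i$ and violates $\varphi_i$ violates all objectives.

**Beliefs.** A *perturbation* of $\Lambda$ is a sequence of randomized view-based profiles that give positive probability to every available action and converge to $\Lambda$ at each view. Let $P^k(h)$ be the probability of $h$ under the $k$-th profile. It is a product of one factor per player, and that factor depends only on the player's view. We require that the *belief*

$$\mu_I(h)=\lim_{k\to\infty}P^k(h)/P^k(I)$$

exists for all information sets $I$ and all $h\in I$. Passing to a subsequence always ensures this. Beliefs are *deterministic* if each $\mu_I$ is concentrated on one history.

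We describe a perturbation by giving the probabilities of deviations, as expressions that tend to 0. They are capped at $1/(2|\Sigma|)$, which at each view affects only finitely many $k$. Unspecified deviations have probability $1/k$.

**Sequential equilibria.** The payoff of Player $i$ at his information set $I$ is the $\mu_I$-probability that $\mathsf{out}(h,\Lambda)\in\varphi_i$. The profile is *ε-optimal at $I$* if no change of his strategy raises this payoff by more than ε, and *optimal* if this holds for $\varepsilon=0$. A profile is

- an *ε-sequential equilibrium* if, for some perturbation, it is ε-optimal at every information set;
- a *sequential equilibrium* (SE) if this holds for $\varepsilon=0$ [13];
- a *weak SE* if, for some perturbation, it is optimal at every information set of each Player $i$ whose histories follow $\Lambda_i$ [17].

**Credible strategies.** A doomsday equilibrium protects each player against the coalition of all others. We define credibility in the same spirit. A *coalition strategy* against Player $i$ chooses the actions of the other players from their joint views.

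A strategy $\lambda_i$ is *credible* if every information set of Player $i$ that follows $\lambda_i$ contains a history from which $\lambda_i$ is a best reply to some coalition strategy. A *credible DE* is a DE whose strategies are all credible. Example 1 has a DE but no credible DE.

Let $L_i$ be the set of states from which some coalition strategy makes Player $i$ lose on every play. Call a history that follows $\lambda_i$ *good* if it extends to a play in $\varphi_i$ that follows $\lambda_i$, or if it ends in $L_i$. A player or coalition can make its moves in any given play by consulting only the time. Hence $\lambda_i$ is credible iff every information set of Player $i$ that follows $\lambda_i$ contains a good history.

## 3 Undecidability of Sequential Equilibria

This section proves the following theorem.

**Theorem 1.** *In each case below, there is a computable family of arenas with reachability objectives, each with a memoryless profile $\Lambda^\ast$ under which all players win. For each member one of the two stated alternatives holds, and it is undecidable which.*

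1. *There are two players, one is perfectly informed, the delay is 7, and $\Lambda^\ast$ is a DE. Either $\Lambda^\ast$ is an SE, or there is no SE.*
2. *There are three players, information is hierarchical, and the delay is 7. Either $\Lambda^\ast$ is an SE with deterministic beliefs, or there is no ε-sequential equilibrium for any $\varepsilon<1$.*
3. *There are four players and information is hierarchical. Either $\Lambda^\ast$ is an SE, or there is no weak SE.*
4. *There are two players. Either $\Lambda^\ast$ is an SE with deterministic beliefs, or no SE has deterministic beliefs.*

So in each case both checking a given profile and deciding existence are undecidable.

**Testing a belief.** A *test* is a gadget with a left entry and a right entry, played by a *hider* and a *guesser*. The hider chooses heads or tails. The guesser, who sees neither this choice nor the entry, then chooses left or right. The play ends in a sink, with the following winners.

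| | left | right |
|---|---|---|
| heads | hider; also guesser if the entry was left | guesser if the entry was right |
| tails | guesser | hider |

An *instance* $E=E_{\rm left}\cup E_{\rm right}$ is the set of all histories that enter a test with a given view of the guesser. In our arenas the hider's view always determines the instance. Put $m=\lim_k P^k(E_{\rm left})/P^k(E)$.

**Lemma 1.** *If a profile is ε-optimal in the instance $E$ for some $\varepsilon<1$, then heads and left are played and $m\ge(1-\varepsilon)/2$. Conversely, if heads and left are played and $m\ge1/2$, the profile is optimal in $E$.*

*Proof.* Suppose that the guesser plays right. Then the hider must play tails at each of his information sets in $E$. The guesser therefore believes in tails and gains 1 by switching to left, a contradiction.

So the guesser plays left, and the hider must play heads. The guesser now gets $m$ from left and $1-m$ from right. Both claims follow. □

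**Register systems.** A *register system* has a finite alphabet $J$, a finite set $R$ of registers with a copy $R^\circ$, and finite sets of constraints $C_0$ and $C_j$ for $j\in J$. A constraint is a pair $(X,Y)$ of disjoint subsets of $R\cup R^\circ$, each of size one or two. Constraints in $C_0$ use only $R$. The constraints *at* a word $w\in J^*$ are $C_0$ if $w$ is empty, and $C_j$ if $w$ ends in $j$.

A valuation gives a positive real $z_w(r)$ for all $w$ and all $r\in R$. We put $z_{wj}(r^\circ)=z_w(r)$ and $z_w(X)=\sum_{a\in X}z_w(a)$. The intended meaning of a constraint is $z_w(X)\ge z_w(Y)$.

The next lemma uses Post's correspondence problem (PCP) over $\{0,1\}$. Tracking a squared difference by linear updates is a standard device for probabilistic automata; see [2].

**Lemma 2.** *From a PCP instance one can compute a register system with the following properties.*

*(a) If the instance has a solution, no sequence of valuations satisfies $\liminf_k z^k_w(X)/z^k_w(Y)\ge1$ for all $w$ and all constraints at $w$.*

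*(b) Otherwise there is a sequence of valuations in which every $z^k_w(r)/k^2$ has a finite positive limit, and $z^k_w(X)-z^k_w(Y)\to+\infty$ for all $w$ and all constraints at $w$.*

*Proof.* Let the pairs be $(u_j,v_j)_{j\in J}$. For $w=j_1\dots j_t$, let $x$ and $y$ be the integers with binary expansions $1u_{j_1}\dots u_{j_t}$ and $1v_{j_1}\dots v_{j_t}$. Put $p=2x^2+2y^2$ and $q=4xy+1$, so that $p-q=2(x-y)^2-1$. For nonempty $w$, we have $p<q$ if $w$ is a solution and $p>q$ otherwise.

The values of $1,x,y,x^2,xy,y^2,p,q$ at $wj$ are nonzero linear combinations, with coefficients in $\mathbb N$, of the six monomials at $w$. So for each $j$ they are computed by a straight-line program with instructions $r:=a$ and $r:=a+b$, where $a\ne b$. Each operand is an old monomial or a variable assigned earlier. After padding, all programs assign each variable of a common set $Q$ exactly once. Let $\mathrm{val}_w(r)$ be the resulting positive integers, with all values 1 at the empty word.

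Take registers $r^-$ and $r^+$ for each $r\in Q$.

- The instruction $r:=a+b$ of program $j$ contributes the constraints $a^-+b^-\ge r^-$ and $r^+\ge a^++b^+$ to $C_j$. Copy instructions are treated likewise.
- Each $C_j$ also contains $p^-\ge q^+$.
- $C_0$ consists of $r^+\ge s^-$ for all $r,s\in Q$.

(a) Given such a sequence, let $e_k$ be the least value of a register $r^+$ at the empty word. Induction along $w$ and along the programs gives, for each fixed $w$,

$$z^k_w(r^-)\le(1+o(1))\,\mathrm{val}_w(r)\,e_k,\qquad z^k_w(r^+)\ge(1-o(1))\,\mathrm{val}_w(r)\,e_k .$$

At a solution $w$, the constraint $p^-\ge q^+$ then yields $p\ge q$, which is false.

(b) Let $N_w(r)$ be $|w||Q|$ plus the position of $r$ in the last program, and let it be 1 at the empty word. It is larger for an assigned variable than for its operands. Put

$$z^k_w(r^\pm)=k^2\,\mathrm{val}_w(r)\,(1+1/k)^{\pm N_w(r)}=\mathrm{val}_w(r)\,\bigl(k^2\pm N_w(r)\,k\bigr)+O(1).$$

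For constraints from instructions and from $C_0$, the difference of the two sides is $ck+O(1)$ with $c>0$. For $p^-\ge q^+$ it is $(p-q)k^2+O(k)$. □

**Two players.** Fix the system of Lemma 2. The arena $G_1$ stores the last letter and a *token* in $\{\bot\}\cup R\cup R^\circ$, initially $\bot$. Rounds are indexed by the word $w$ of letters chosen so far. Round $w$ has two steps.

1. If the token is $\bot$, Player 1 either passes or *marks* a register $r\in R$, which becomes the token. Otherwise he can only pass.
2. Player 2 does one of the following.
   - He quits, and the play ends.
   - He selects a constraint $(X,Y)$ at $w$. The play enters a test, on the left if the token is in $X$ and on the right if it is in $Y$. For any other token the play ends.
   - He selects a letter $j$. If the token is in $R^\circ$, the play ends. Otherwise a token $r$ becomes $r^\circ$, the token $\bot$ is kept, and round $wj$ starts.

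Player 1 is the hider and Player 2 is the guesser. Both win in every sink outside the tests, and both lose if no sink is reached. Player 1 sees everything. Player 2 sees everything except Player 1's moves and the token. Sinks display the final token and the hider's choice. A marked token ends the play by the next round, so the delay is at most 7.

The profile $\Lambda^\ast$ is: pass, quit, heads, left. It is a DE. Indeed, a play that follows either of its strategies never enters a test, so both players win or both lose.

**Lemma 3.** *If the PCP instance has no solution, $\Lambda^\ast$ is an SE of $G_1$. Otherwise $G_1$ has no SE.*

*Proof.* Given a perturbation, let $\pi^k_w(r)$ be Player 1's probability of passing in all rounds before $w$ and marking $r$ in round $w$. The test instance for $w$ and $(X,Y)$ has one history for each element of $X\cup Y$. Player 2's factor is the same for all of them. Hence

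$$P^k(E_{\rm left})/P^k(E_{\rm right})=\pi^k_w(X)/\pi^k_w(Y).$$

In an SE, Lemma 1 shows that all these ratios have limit at least 1. By Lemma 2(a), the PCP instance then has no solution.

Conversely, take $z^k$ from Lemma 2(b), and let Player 1 mark $r$ in round $w$ with probability $z^k_w(r)/k^3$. This is a perturbation of $\Lambda^\ast$, and $\pi^k_w(r)=(1+o(1))\,z^k_w(r)/k^3$. So $m\ge1/2$ in every instance, and $\Lambda^\ast$ is optimal in the tests. At every other information set, the player to move wins from every history. □

This proves case 1 of Theorem 1.

For case 3, hand the role of guesser to a new Player 3 who observes what Player 2 does. Hand the role of hider to a new, perfectly informed Player 4. All players win in the sinks outside the tests, and Players 1 and 2 lose in the other sinks. Players 3 and 4 move at most once, so a weak SE is optimal at all their information sets. The proof of Lemma 3 applies unchanged.

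**Three players.** To tolerate errors, we store the registers in the logarithms of the probabilities. Addition is then supplied by the independence of the mistakes of two players.

The arena $G_2$ is obtained from $G_1$ as follows. After step 1, Player 2 chooses a *tag* without seeing the token. The tag is $\bot$, or $c_0$ or $c_1$ for a constraint $c$ at $w$. Step 2 is played by Player 3, who sees neither token nor tag. A letter now also ends the play if the tag is not $\bot$.

Write $c=(\{a,b\},\{a',b'\})$, padding singletons with $\bot$. For each $c$, Player 3 can select either of two tests. They are entered on the following (token, tag) pairs, and any other pair ends the play.

| | left entry | right entry |
|---|---|---|
| first test | $(a',c_0)$ | $(a,c_1)$ |
| second test | $(b',c_1)$ | $(b,c_0)$ |

Player 2 is the hider and Player 3 is the guesser. Player 1 wins in exactly the sinks reached with token $\bot$. Outside the tests, Player 2 wins in every sink, and Player 3 wins only if he has quit.

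Player 1 sees everything, and Player 2 sees what Player 3 sees together with his own moves. Sinks also display the tag. So information is hierarchical and the delay is 7. In $\Lambda^\ast$, Player 2 chooses the tag $\bot$, and the other choices are as before.

**Lemma 4.** *If the PCP instance has no solution, $\Lambda^\ast$ is an SE of $G_2$ with deterministic beliefs. Otherwise $G_2$ has no ε-sequential equilibrium for any $\varepsilon<1$.*

*Proof.* Consider an ε-sequential equilibrium with $\varepsilon<1$. Player 3 can win by quitting. So from no round does his strategy select letters forever. Consequently, from any round with token $\bot$, Player 1 wins by always passing. He loses by marking, so his strategy always passes.

It follows that $z^k_w(r):=-\ln\pi^k_w(r)$ tends to infinity. It also follows that the probability of passing up to and including round $w$ tends to 1. Put $z^k_w(\bot)=0$.

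Fix $w$ and $c$, and drop them from the notation. Let $e^{-y_0}$ and $e^{-y_1}$ be the probabilities of the tags $c_0$ and $c_1$ in round $w$. They do not depend on the token. By Lemma 1, the ratio $P^k(E_{\rm left})/P^k(E_{\rm right})$ is bounded away from 0 in both tests. Thus

$$z^k(a')+y_0\le z^k(a)+y_1+O(1),\qquad z^k(b')+y_1\le z^k(b)+y_0+O(1).$$

Adding gives $z^k(Y)\le z^k(X)+O(1)$, where $c=(X,Y)$. Since $z^k(Y)\to\infty$, we obtain $\liminf z^k(X)/z^k(Y)\ge1$. By Lemma 2(a), the PCP instance has no solution.

Conversely, take $z^k$ from Lemma 2(b). Let Player 1 mark $r$ in round $w$ with probability $e^{-z^k_w(r)}$. For the tags take

$$y_1=k^3,\qquad y_0=k^3+\tfrac12\bigl(z^k(a)-z^k(a')+z^k(b')-z^k(b)\bigr).$$

All these probabilities tend to 0. In both tests,

$$\ln\frac{P^k(E_{\rm left})}{P^k(E_{\rm right})}=\tfrac12\bigl(z^k(X)-z^k(Y)\bigr)+o(1)\longrightarrow\infty .$$

So the guesser is certain of the left entry and of heads, and $\Lambda^\ast$ is optimal in the tests. The hider's information sets are singletons, because his tag determines the entry.

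Outside the tests, Players 2 and 3 are certain that the token is $\bot$, and Player 3 is certain that the tag is $\bot$. Whoever has a choice there wins under $\Lambda^\ast$. □

This proves case 2. Case 4 uses a different reduction and is proved in Appendix A.

## 4 Complexity of Credible Equilibria

We now turn to the decidable cases.

**Theorem 2.** *For parity objectives, the following problems are EXPTIME-complete:*

1. *the existence of a credible DE, for any number of players;*
2. *the existence of a weak SE with prescribed winners, for two players;*
3. *the existence of an SE with deterministic beliefs and prescribed winners, for two players of whom one is perfectly informed.*

*Hardness holds already for two players of whom one is perfectly informed.*

**From weak equilibria to credible strategies.** Credibility is a property of a single strategy, whereas a weak SE needs beliefs that all come from one perturbation. For two players the two notions give the same outcomes.

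**Lemma 5.** *Every weak SE is a Nash equilibrium in credible strategies. Conversely, for two players, every Nash equilibrium in credible strategies can be turned into a weak SE by changing each strategy only after its player's own deviations.*

*Proof.* Let $\Lambda$ be a weak SE. A profitable change of strategy first takes effect at an information set on the outcome. There the belief is concentrated on the prefix of the outcome, so optimality fails. Hence $\Lambda$ is a Nash equilibrium.

Now let $I$ be an information set of Player $i$ that follows $\Lambda_i$. If his payoff at $I$ is positive, he wins from some history of $I$. If it is 0, no strategy wins from any history in the support of $\mu_I$. In both cases $\Lambda_i$ is a best reply from some history of $I$, so it is credible.

For the converse, we modify $\Lambda_2$ and perturb it so that Player 1's strategy is optimal wherever this is required. The same construction is applied independently with the roles exchanged.

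Let $H$ be the set of histories that follow $\Lambda_1$. Two distinct histories of $H$ of equal length first differ in an action of Player 2. So each view of Player 2 contains at most one history of $H$. For $h\in H$, let $\tau(h)$ be the least length of a good history of $H$ that extends $h$, or $\infty$ if there is none. Here $h$ counts as an extension of itself.

Player 2 plays according to a *plan*, initially $\Lambda_2$. Suppose that he deviates from his current plan, at a view containing a history of $H$, and that the deviation extends this history to $h$. The deviation gets probability $k^{-\min(\tau(h),k)!}$. If $\tau(h)<\infty$, he picks a good extension $g\in H$ of $h$ of length $\tau(h)$. His new plan is to make the moves of $g$ and then continue as follows.

- If $g$ extends to a play in $\varphi_1$ that follows $\Lambda_1$, he makes the moves of such a play.
- Otherwise $g$ ends in $L_1$, and he plays a strategy that witnesses this.

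In all other situations the plan is arbitrary.

Let $I\subseteq H$ be an information set of Player 1, with histories of length $t$. Player 1's factor in $P^k$ is constant on $I$. By credibility, $I$ contains a good history. All its prefixes have $\tau\le t$, so Player 2's factor for it is $\Omega(k^{-t\cdot t!})$. A history that contains a deviation with $\tau>t$ has factor $O(k^{-(t+1)!})$, and therefore has belief 0.

Take any $h$ in the support of $\mu_I$. If Player 2 has not deviated, then $h$ is a prefix of the outcome, and $\Lambda_1$ is a best reply from $h$ by the Nash property. Otherwise his last deviation has $\tau\le t$. Then $h$ has already passed the good history $g$ of his current plan. From $h$, either $\Lambda_1$ wins or no strategy of Player 1 wins. So $\Lambda_1$ is a best reply from every history in the support. □

The definition of a DE only concerns what players do before their own deviations. Thus, for two players, a credible DE exists iff some DE is a weak SE.

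**Generic algorithm.** We use two standard facts.

- An alternating parity tree automaton with $q$ states and at most $q$ priorities has an equivalent nondeterministic one with $2^{\mathrm{poly}(q)}$ states and $\mathrm{poly}(q)$ priorities [14].
- Emptiness of a nondeterministic parity tree automaton of size $N$ with $d$ priorities is decidable in time $N^{O(d)}$.

As in [8], the algorithm searches for one play along which each player separately has a suitable strategy.

**Lemma 6.** *Given an arena, a set of winners, and nondeterministic Büchi automata $B_1,\dots,B_n$, one can decide in exponential time whether there is a profile of credible strategies with these winners such that no play following $\Lambda_i$ is accepted by $B_i$.*

*Proof.* The part of a strategy of Player $i$ that precedes his own deviations is a labelling of the tree of his observation sequences by actions. Label each node in addition by two sets $W\subseteq K\subseteq S$, and require the following.

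1. $K$ is the set of last states of the histories that have these observations and follow the labelled actions.
2. If the node is an information set of Player $i$, then $K\cap L_i\neq\emptyset$ or $W\ne\emptyset$.
3. From each state of $W$, some continuation that follows the labelled actions is in $\varphi_i$.
4. No play that follows the labelled actions is accepted by $B_i$.

Such labels exist iff the strategy is credible and avoids $B_i$.

Conditions 1 and 2 are checked by a deterministic safety automaton of exponential size. Conditions 3 and 4 are checked by an alternating parity automaton with polynomially many states. It follows plays while storing a state of the arena and, for condition 4, a state of $B_i$. We obtain a nondeterministic parity tree automaton $N_i$ of exponential size with polynomially many priorities. The set $L_i$ is computed in exponential time by the same method, applied to the coalition with condition 4 only.

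Remove from $N_i$ the states with empty language and the transitions that use them. Following a single branch through the remaining transitions gives a parity word automaton. It accepts exactly the infinite views that occur as a branch of an accepted tree, with the actions labelled on that branch. Convert it to a Büchi automaton.

The product of these $n$ automata with the arena, and with Büchi automata for the prescribed winners and losers, has exponential size. The outcome of any suitable profile is accepted by this product. Conversely, given an accepted play, choose for each $i$ an accepted tree containing its view. The play follows all the resulting strategies, so it is their outcome. □

For item 1 of Theorem 2, let all players win, and let $B_i$ accept $\overline{\varphi_i}\cap\bigcup_j\varphi_j$. This automaton has polynomial size.

For item 2, let $B_i$ accept the opponent's objective if the opponent is to lose, and nothing otherwise. Lemma 6 then decides whether there is a Nash equilibrium in credible strategies with the prescribed winners, and Lemma 5 concludes.

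The upper bound of item 3 is proved in Appendix B.

**Lemma 7.** *The three problems of Theorem 2 are EXPTIME-hard for two players of whom one is perfectly informed.*

*Proof.* It is EXPTIME-hard to decide whether an imperfectly informed Player 2 can surely reach a sink against a perfectly informed Player 1 [16].

For item 1, give Player 2 this objective and let Player 1 always win. A DE exists iff Player 2 has a surely winning strategy. In that case both strategies are credible, since every history that follows one of them is good for its player.

For items 2 and 3, give Player 1 the objective of avoiding the sink, let Player 2 always win, and ask that Player 1 lose. By Lemma 5, Player 2's strategy in such an equilibrium is surely winning in the original game.

Conversely, fix such a strategy. Let Player 1 follow a winning continuation whenever one exists, choosing a new one only when the play leaves the previous one. This profile is optimal for all beliefs. Enumerate Player 1's deviations, and give the $\ell$-th one probability $k^{-2^\ell}$. Distinct histories in an information set of Player 2 contain different sets of these deviations, so the beliefs are deterministic. □

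## 5 Conclusion

The standard notion of credibility under imperfect information can be neither synthesized nor verified, even for two players, one-sided information and bounded delay. With three hierarchically informed players it cannot be approximated. For two players, decidability returns when rationality is not demanded after a player's own mistakes. Doomsday equilibria can be required to be credible, for any number of players, at no cost in complexity.

Our existence results concern pure strategies. We have not settled the existence of weak sequential equilibria for exactly three hierarchically informed players. Nor have we settled whether sequential equilibria can be approximated for two players with one-sided information.

## A Proof of Theorem 1, Case 4

Let $M$ be a deterministic Turing machine started on the blank tape. We may assume that, when it halts, it erases its tape and loops in a unique final configuration.

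Define a graph on words. A vertex of length $n$ encodes a configuration on $n$ cells together with an $n$-bit counter. There are two kinds of edges.

- A step edge performs one transition of $M$ within the $n$ cells and increments the counter without overflow. It is labelled by that transition.
- A reset edge leads from the final configuration with counter $1^n$ to the initial configuration with counter $0^n$.

Every cycle uses a reset edge, so the graph has a cycle iff $M$ halts. An edge is determined by its label and either endpoint. A deterministic finite automaton that reads two words in parallel can recognize the edges and compute their labels.

**The arena.** In each round Player 1 writes a letter. Player 2 then quits, or writes a pair of letters and announces whether this round is the last. Neither sees the other's letters. After the last round Player 1 has written a word $x$, and Player 2 has written two words $c,c'$. Player 1 now quits or *enters*.

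If he enters, $(c,c')$ is an edge, and $x\in\{c,c'\}$, a test follows. The entry is left if $x=c$ and right if $x=c'$. Player 1 is the hider. He is told the entry and the label, so he knows the instance. In every other case the play ends and both players win. The profile $\Lambda^\ast$ is: write a fixed letter, quit, heads, left.

**If $M$ halts.** Let $p^k(x)$ be Player 1's probability of writing $x$ and entering. In an SE with deterministic beliefs, Lemma 1 forces $m=1$ in every instance. So $p^k(c)/p^k(c')\to\infty$ for every edge $(c,c')$. This is impossible along a cycle.

**If $M$ does not halt.** Choose integers $N(x)>|x|$ that increase along edges. Let Player 1 write each non-prescribed letter with probability $1/k$. For large $k$ he writes $x$ with probability at least $k^{-|x|}$. So we can choose his probability of entering, at most $1/k$, such that $p^k(x)=k^{-N(x)}$. Number the actions of Player 2, and give the $\ell$-th one probability $k^{-\ell}$ whenever it is a deviation.

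Outside the tests, each player has a unique most likely explanation of his view, and the player to move wins under $\Lambda^\ast$. In the tests, the hider's information sets are singletons and $m=1$. So $\Lambda^\ast$ is an SE with deterministic beliefs. □

## B Proof of Theorem 2, Item 3

Let Player 1 be perfectly informed. The beliefs of Player 2 will come from real-valued ranks of histories. We show that these ranks can be described by finite labels on the tree of his views. The labels record an order and its evolution, much as in determinization constructions for ω-automata [14].

**Certificates.** A *node* is a pair consisting of a view of Player 2 and the last state of some history with that view. Extending a history by one action gives an *edge* between nodes. Given a strategy $\lambda_2$, let $W$ be the set of nodes from which some path that follows $\lambda_2$ is in $\varphi_1$.

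A *certificate* consists of:

- a strategy $\lambda_2$, and an action $f(v)$ for each node $v$ of Player 1;
- a linear order on the nodes of each view;
- for each non-root node $v'$, an *anchor* $a(v')$ in the parent view, such that $a$ is nondecreasing on each view;
- a set of non-root nodes called *inherited*.

An edge from $v$ is *regular* if it is any move of Player 2, or the move $f(v)$. An *inheritance edge* is a regular edge from $a(v')$ to an inherited node $v'$. For $u$ in a view that strictly extends the view of $v$, write $u\prec v$ if the iterated anchor of $u$ in the view of $v$ is smaller than $v$. We require four conditions.

- **(C1)** An inherited node $v'$ is the target of an inheritance edge, and is the least node of its view with anchor $a(v')$. Every other non-root node $v'$ is the target of an irregular edge from some $v\le a(v')$.
- **(C2)** A regular edge $v\to v'$ is an inheritance edge, or satisfies $a(v')<v$.
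- **(C3)** Let $v$ be the least node of an information set of Player 2. If some regular path from $v$ is in $\varphi_2$, so is the regular path from $v$ that follows $\lambda_2$.
- **(C4)** From each $v\in W$ there is a path in $\varphi_1$ that follows $\lambda_2$ and has one of two forms. Either it uses only inheritance edges. Or it starts with zero or more inheritance edges and one further regular edge, and from the target of that edge on, all its nodes $u$ satisfy $u\prec v$.

The *outcome* of the certificate is the regular path from the root that follows $\lambda_2$.

By (C1), (C2) and monotonicity of anchors, a regular edge from the least node of a view is an inheritance edge, and leads to the least node of the next view.

**Lemma 8.** *A play is the outcome of an SE with deterministic beliefs iff it is the outcome of a certificate.*

*Proof.* **From equilibria to certificates.** The *origin* of a history is its shortest prefix that contains all deviations of Player 1. Two histories with the same view and the same origin are equal.

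Let $p^k$ be Player 1's factor in $P^k$. The relation $p^k(o')/p^k(o)\to0$ is a strict partial order on the countable set of origins. Extend it to a linear order and embed that order in $\mathbb R$, with likelier origins first. Let the *rank* of a history be the number assigned to its origin.

Ranks increase at deviations of Player 1 and are otherwise constant. They are distinct within each view. A history is asymptotically as likely, for Player 1's factor, as its origin. So the believed history of an information set has the least rank in it.

Call the least-ranked history of a node $v$ its *representative*, and let $x(v)$ be its rank. Order the nodes of each view by $x$. Let $f(v)$ be Player 1's action at the representative. Then $x$ does not increase along regular edges.

The prefix of the representative of $v'$ lies in some node $v$ with $x(v)\le x(v')$. So we can define $a(v')$ as the greatest node of the parent view with $x(a(v'))\le x(v')$. Declare $v'$ inherited if equality holds.

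If $v'$ is inherited, its representative has the same origin as that of $a(v')$, and hence extends it by a regular edge. If $v'$ is not inherited, the edge $v\to v'$ above is irregular, since otherwise $x(v')=x(v)$. This gives (C1). Condition (C2) holds because $x$ does not increase along regular edges.

From a least node, regular paths pass only through representatives. They are therefore exactly the continuations that Player 2 can obtain from his believed history, and (C3) is his optimality.

For (C4), take the equilibrium continuation from the representative of $v\in W$. It is in $\varphi_1$ by optimality of Player 1, and it has constant rank $x(v)$. It uses inheritance edges as long as its histories are representatives.

Suppose that one of its histories is not a representative, and take the first. It is reached by a regular edge, and no node of its view has value $x(v)$. Every node $u$ of the path has $x(u)\le x(v)$, and passing to anchors does not increase $x$. So from that view on, the iterated anchor of $u$ has value strictly below $x(v)$. Thus $u\prec v$.

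**From certificates to equilibria.** Define reals $x(v)$ by induction on depth, starting with 0 at the root. An inherited node gets the value of its anchor. The other nodes of a view with anchor $v$ get increasing values above $x(v)$. We choose these below every value larger than $x(v)$ that was assigned at a smaller depth.

Then $x$ respects the order of each view, and by induction $u\prec v$ implies $x(u)<x(v)$. By (C2), $x$ is constant on inheritance edges and strictly decreases on the other regular edges. Along a (C4)-path from $v$, we have $x\le x(v)$.

Choose a representative history for each node by following the edges supplied by (C1), and give it rank $x(v)$. Player 1 plays $f$ at representatives and at histories whose node is outside $W$. At any other history he follows a plan. A history that does not continue an earlier plan starts a new one, namely the (C4)-path of its node.

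A non-representative history keeps the rank of its parent, unless its last move is a deviation of Player 1. In that case it gets any rank larger than both its parent's rank and the value of its node.

We claim that every non-representative history has a rank larger than the value of its node. This holds by definition after a deviation of Player 1. If the history leaves a representative by a regular edge, that edge is not an inheritance edge, so the value drops. Afterwards the inequality is preserved along regular edges and along plans. This proves the claim.

Ranks increase exactly at deviations of Player 1. Give a deviation that increases the rank by $d$ the probability $k^{-d}$. Then Player 2 believes in the representative of the least node, and (C3) says that he is optimal.

Player 1 cannot win from a node outside $W$. From a non-representative history in $W$, he wins by his plan. From a representative in $W$, the play follows the (C4)-path, either forever or until it reaches a non-representative history in $W$. In both cases he wins. Finally, the outcome of this profile is the outcome of the certificate. □

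**The algorithm.** A certificate is a labelling of the tree of views over an alphabet of exponential size. The sets of nodes, (C1) and (C2) are checked between parent and child by a deterministic automaton of exponential size.

Conditions (C3) and (C4), and the winners of the outcome, are checked by an alternating parity automaton with polynomially many states. It follows paths while storing the current state of the arena. The alternative $v\notin W$ in (C4) is a universal condition on paths. For the other alternative the automaton also stores the number of nodes $u\prec v$ in the current view. This number suffices, because anchors are monotone and so these nodes form an initial segment.

By the two facts recalled in Section 4, the existence of a certificate is decidable in exponential time. □
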